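\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark*}{\bf Remark}
\newtheorem*{remarks}{\bf Remarks}

\newcommand{\loc}{{\rm loc}}
\newcommand{\Real}{{\rm Re\,}}
\newcommand{\Imag}{{\rm Im\,}}

\begin{document}

\title[Kolmogorov operator in $L^p$ and the coupling constant]{On the Kolmogorov operator in the spaces $L^p$. \\ Analytic continuation in the coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kinzebulatov and Sem\"enov on the Markov semigroups in $L^p$ generated by $\nabla\cdot a\cdot\nabla-b\cdot\nabla$, where $b$ has form-bound $\delta<4$. Vitali's theorem, applied in the coupling constant, reduces the construction to the case of a small drift and removes the global integrability assumption on $b$.
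\end{abstract}

\maketitle

\section*{Introduction}

Fix an open set $\Omega\subset\mathbb R^d$, $d\geq3$. Write $L^p=L^p(\Omega)$ for the complex Lebesgue spaces, $p'=\frac p{p-1}$, $\langle f\rangle=\int_\Omega f$ and $\langle f,g\rangle=\langle f\bar g\rangle$. This note concerns the expression $-\nabla\cdot a\cdot\nabla+b\cdot\nabla$ with a real symmetric matrix $a$ such that
\[
a\in[L^1_\loc]^{d\times d},\qquad a\geq\sigma I\ \text{ a.e., for a constant }\sigma>0. \tag{$H_1$}
\]
Let $A$ be the self-adjoint operator of the form $\tau[u,w]=\langle\nabla u\cdot a\cdot\nabla\bar w\rangle$, $\tau[u]:=\tau[u,u]$, on any one of three domains: the form closure of $C^1_c(\Omega)$ ($A=A_D$), $\{u\in W^{1,2}_0\mid\tau[u]<\infty\}$ ($A=A_{iD}$), or $\{u\in W^{1,2}\mid\tau[u]<\infty\}$ ($A=A_N$). For a measurable $b:\Omega\to\mathbb R^d$ put $b_a:=|a^{-1/2}b|$. One writes $b\in\mathbf F_\delta(A)$ if, for some $\lambda\geq0$,
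\[
\|b_ah\|_2\leq\sqrt\delta\,\|h\|_+\quad(h\in D(\tau)),\qquad\text{where }\|h\|_+^2:=\tau[h]+\lambda\|h\|_2^2. \tag{$F$}
\]

$\mathbf 1.$ Let $0<\delta<4$, and set
\[
r_\delta:=\frac2{2-\sqrt\delta},\qquad I_c:=[r_\delta,\infty[,\qquad I_c^o:=\,]r_\delta,\infty[,\qquad b_n:=\mathbf 1_{\{b_a\leq n\}}b .
\]
The main theorem of the $L^p$ theory of Kinzebulatov and Sem\"enov \cite[Theorem 3.1]{KiS} says that the semigroups of $A+b_n\cdot\nabla$ converge strongly in $L^r$, $r\in I_c^o$. The limit is a quasi contraction Markov semigroup for every $r\in I_c$, it is holomorphic in an explicit sector for $r\in I_c^o$, and it satisfies $(L^r,L^q)$ estimates. When $\delta\geq1$ they assume in addition that $b_a\in L^2+L^\infty$, or else that $a$ is bounded \cite[Theorem 3.2]{KiS}.

We prove all of these assertions, with neither additional assumption and with a larger sector (Theorem \ref{main}). In section \ref{Im_sect} we also recover \cite[Theorem 3.3]{KiS}, which enlarges $I_c$ when $a$ is bounded. The results of \cite{KiS} on $C_\infty$ and on weakly form-bounded drifts are not considered here.

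\smallskip

$\mathbf 2.$ The difficulty is the convergence, since for $\delta\geq1$ the form of $A+b\cdot\nabla$ need not be sectorial in $L^2$. We replace $b_n$ by $zb_n$, $z\in\mathbb C$. The resulting semigroups
\begin{itemize}
\item[(a)] depend holomorphically on $z$;
\item[(b)] are bounded in $L^r$ uniformly in $n$ for $z$ near $[0,1]$, because the inequality $r>r_\delta$ is strict;
\item[(c)] converge for $0\leq z\leq\frac14$, because $zb\cdot\nabla$ is then a small perturbation of $\tau$.
\end{itemize}
By Vitali's theorem they converge at $z=1$. So the difference of two approximate solutions has to be estimated only for a small drift, where this takes one line. The identity that proves (b) also gives the growth bound, the sector and the $(L^r,L^q)$ estimates.

In \cite{KiS} the convergence requires three separate arguments: the Hille--Lions construction for $\delta<1$, a Cauchy estimate for $b_a\in L^2+L^\infty$, and a two-step cut-off argument for bounded $a$. The argument above replaces all three. We also do without the $A_r$ boundedness of $b_n\cdot\nabla$, the $L^r$ inequalities for symmetric Markov generators and the extrapolation theorem used there. The classical theorems that we do use are stated in the appendices.

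\smallskip

$\mathbf 3.$ The exponent $r_\delta$ and the approximation by bounded coefficients go back to Kovalenko and Sem\"enov \cite{KS} and Liskevich \cite{L}. A recent form of the Cauchy estimate, again for a square integrable drift, is in \cite{Ki}. For the Feller semigroup when $a=I$, $\delta<4$, see \cite{KiS2}. Sobol and Vogt \cite{SV}, and ter Elst, Liskevich, Sobol and Vogt \cite{ELSV} for complex coefficients, construct quasi contraction holomorphic semigroups for more general operators, with no global integrability assumption. They use a different approximation, in which an absorbing potential is added and then removed.

The ingredients of our proof are known. Transferring a convergence theorem along a holomorphic family of forms by Vitali's theorem is an idea of Simon \cite[Addendum]{Ka2}; see also \cite{VV1,VV2}, and \cite{LM} for complex potentials in $L^p$. Lemma \ref{identity} is the usual computation of the $L^r$ numerical range, cf.\,\cite{CM,ELSV}. The $(L^r,L^q)$ estimate is obtained by Nash's argument, iterated as in \cite{FS}. What appears to be new is the use of Simon's device in $L^r$ to carry the convergence beyond the values of $z$ for which the limiting form is sectorial.

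\setcounter{tocdepth}{1}
\tableofcontents

\section{$c\cdot\nabla$ with bounded $c_a$}

We use two standard properties of $\tau$. It is closed and densely defined; and $F(u)\in D(\tau)$ whenever $u\in D(\tau)$ and $F:\mathbb C\to\mathbb C$ is Lipschitz with $F(0)=0$. (Closedness follows from $a\geq\sigma I$ and Fatou's lemma. For $A_{iD}$ and $A_N$ the second property is the Sobolev chain rule. For $A_D$ approximate $u$ and $F$ by $C^1$ functions, and recall that an $L^2$ limit of a $\tau$-bounded sequence lies in $D(\tau)$.)

Put $\nabla_a:=a^{1/2}\nabla$. For a \emph{complex} vector field $c$ put $\hat c:=a^{-1/2}c$ and $c_a:=|\hat c|$, so that $c\cdot\nabla=\hat c\cdot\nabla_a$, and let
\[
\tau_c[u,w]:=\tau[u,w]+\langle c\cdot\nabla u,w\rangle,\qquad u,w\in D(\tau).
\]
In this section $c_a\leq m$ for a constant $m$. Then $|\langle c\cdot\nabla u,u\rangle|\leq\frac12\tau[u]+\frac{m^2}2\|u\|_2^2$, so $\tau_c$ is closed and sectorial (Appendix \ref{forms_sect}). Its operator is $\Lambda(c)=A+c\cdot\nabla$ on $D(A)$. We call a semigroup \emph{Markov} if it preserves positivity and contracts the $L^\infty$ norm.

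\begin{lemma}\label{identity}
Let $1<r<\infty$.

{\rm(\textit{i})} $e^{-t\Lambda(c)}\upharpoonright L^2\cap L^r$ extends to a $C_0$ semigroup $e^{-t\Lambda_r(c)}$ on $L^r$, which is Markov if $c$ is real. The set $\mathcal D_r(c):=D(\Lambda(c))\cap D(\Lambda_r(c))$ is a core of $\Lambda_r(c)$.

{\rm(\textit{ii})} For $u\in\mathcal D_r(c)$ define $v:=|u|^{r/2}$ and real vector fields $\varphi,\psi$ by
\[
\varphi+i\psi:=|u|^{\frac r2-2}\,\bar u\,\nabla_au\qquad(:=0\text{ where }u=0).
\]
Then $|\varphi|,|\psi|\in L^2$, $v\in D(\tau)$, $\nabla_av=\frac r2\varphi$, and $\langle\Lambda(c)u,u|u|^{r-2}\rangle=\langle Q\rangle$, where
\[
Q:=(r-1)|\varphi|^2+|\psi|^2+i(r-2)\,\varphi\cdot\psi+v\,\hat c\cdot(\varphi+i\psi).
\]
\end{lemma}

\begin{proof}
1. Let $\alpha:=1\wedge(r-1)$, $\mu>\mu_0:=\frac{m^2}{2\alpha}$, $f\in L^2\cap L^r$ and $u=(\mu+\Lambda(c))^{-1}f$. Since $\nabla u=0$ a.e.\ on $\{u=0\}$, we integrate only over $\{u\neq0\}$. For $\varepsilon>0$ put
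\[
\chi:=(1+\varepsilon|u|^{r-2})^{-1},\qquad w:=\chi\,u|u|^{r-2}=\frac u{\varepsilon+|u|^{2-r}}.
\]
As a function of $u\in\mathbb R^2$, $w$ is $C^1$ with bounded derivative, so $w\in D(\tau)$. Testing the equation with $w$ and using the chain rule, we get
\[
\mu\langle\chi v^2\rangle+\langle\chi Q_\varepsilon\rangle=\langle f,w\rangle, \tag{$\circ$}
\]
\[
Q_\varepsilon:=\big(1+(r-2)\chi\big)|\varphi|^2+|\psi|^2+i(r-2)\chi\,\varphi\cdot\psi+v\,\hat c\cdot(\varphi+i\psi).
\]
All terms are integrable because $\chi|u|^{r-2}\leq\varepsilon^{-1}$. Since $0<\chi\leq1$, we have $\Real Q_\varepsilon\geq\frac\alpha2|\varphi+i\psi|^2-\mu_0v^2$ and $|w|^{r'}\leq\chi v^2$. Hence
\[
(\mu-\mu_0)\langle\chi v^2\rangle+\tfrac\alpha2\langle\chi|\varphi+i\psi|^2\rangle\leq\|f\|_r\langle\chi v^2\rangle^{1/r'}.
\]
As $\varepsilon\downarrow0$, $\chi\uparrow1$, and we obtain $\|u\|_r\leq(\mu-\mu_0)^{-1}\|f\|_r$ and $|\varphi|,|\psi|\in L^2$. Dominated convergence in $(\circ)$ now gives the identity in (\textit{ii}). The functions $v_k:=(v\wedge k-\frac1k)^+$ are Lipschitz functions of $u$, and
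\[
v_k\to v,\qquad\nabla_av_k=\tfrac r2\varphi\,\mathbf 1_{\{1/k<v<k\}}\to\tfrac r2\varphi\qquad\text{in }L^2 .
\]
So $v\in D(\tau)$, and (\textit{ii}) holds for this $u$.

2. By Euler's formula $e^{-t\Lambda}=s\mbox{-}\lim_k(1+\frac tk\Lambda)^{-k}$ and Fatou's lemma, the resolvent bound gives $\|e^{-t\Lambda(c)}f\|_r\leq e^{\mu_0t}\|f\|_r$. Such a bound holds for every $r\in\,]1,\infty[$, so H\"older's inequality transfers strong continuity from $L^2$ to $L^r$. The two semigroups agree on $L^2\cap L^r$, whence $\mathcal D_r(c)=(\mu+\Lambda(c))^{-1}(L^2\cap L^r)$. Thus $\mathcal D_r(c)$ is a core, and step 1 covers all its elements.

3. Let $c$ and $f\in L^2$ be real, with $f\leq\ell$ for a constant $\ell\geq0$. Then $u=\mu(\mu+\Lambda(c))^{-1}f$ is real, and $g:=(u-\ell)^+$ satisfies
\[
0=\mu\langle u-f,g\rangle+\tau_c[g,g]\geq(\mu-\tfrac{m^2}2)\|g\|_2^2 .
\]
So $u\leq\ell$. By Euler's formula the semigroup is Markov.
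\end{proof}

\section{$b\in\mathbf F_\delta(A)$, $\delta<4$. The interval $I_c$}

For $r\in I_c$ set
\[
\omega_r:=\frac{\lambda\delta}{2(r-1)},\qquad\gamma:=r-1-\frac{r\sqrt\delta}2=\frac r{r_\delta}-1,\qquad M:=|r-2|+\frac{r\sqrt\delta}2 .
\]

\begin{theorem}\label{main}
Let $a\in(H_1)$ and $b\in\mathbf F_\delta(A)$, $0<\delta<4$.

{\rm(\textit{i})} For $r\in I_c^o$ the limit
\[
e^{-t\Lambda_r(b)}:=s\mbox{-}L^r\mbox{-}\lim_ne^{-t\Lambda_r(b_n)} \tag{$\ast$}
\]
exists, uniformly on bounded intervals of $t\geq0$. Its restriction to $L^1\cap L^r$ extends by continuity to an operator $e^{-t\Lambda_{r_\delta}(b)}$ on $L^{r_\delta}$. For every $r\in I_c$, $e^{-t\Lambda_r(b)}$ is a Markov $C_0$ semigroup and $\|e^{-t\Lambda_r(b)}\|_{r\to r}\leq e^{\omega_rt}$.

{\rm(\textit{ii})} Let $r\in I_c^o$, $0<\theta<\frac\pi2$ and $\tan\theta>\frac M{2\sqrt\gamma}$. Then $e^{-t\Lambda_r(b)}$ is a holomorphic semigroup of quasi contractions on the sector $|\arg t|\leq\frac\pi2-\theta$.

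{\rm(\textit{iii})} Suppose that the Nash inequality
\[
C_N\|h\|_2^{2+\frac4d}\leq\|h\|_+^2\,\|h\|_1^{\frac4d},\qquad h\in D(\tau)\cap L^1, \tag{$N$}
\]
holds with $C_N>0$ {\rm(}it always does for $A_D$ and $A_{iD}${\rm)}. Then there is $C=C(\delta,d,C_N)$ such that
\[
\|e^{-t\Lambda_r(b)}\|_{r\to q}\leq C\,e^{\omega_rt}\,t^{-\frac d2(\frac1r-\frac1q)},\qquad r_\delta\leq r<q\leq\infty,\quad t>0 .
\]
\end{theorem}

\begin{remarks}
1. The sector in \cite{KiS} corresponds to $\tan\theta=\mathcal K(2-r'\sqrt\delta)^{-1}$, with $\mathcal K=\frac{|r-2|}{\sqrt{r-1}}+r'\sqrt\delta$ for $r\leq2r_\delta$ and $\mathcal K=\frac{r-2+r\sqrt\delta}{\sqrt{r-1}}$ for $r>2r_\delta$. This $\theta$ is admissible in (\textit{ii}). Indeed, $2-r'\sqrt\delta=\frac{2\gamma}{r-1}$, so
\[
(2-r'\sqrt\delta)\frac M{2\sqrt\gamma}=\Big(\frac{|r-2|}{r-1}+\frac{r'\sqrt\delta}2\Big)\sqrt\gamma<\mathcal K,
\]
because $\gamma<r-1$ always, and $\gamma\leq1$ when $r\leq2r_\delta$.

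2. For $A_D$ and $A_{iD}$, $(N)$ is the classical Nash inequality, with $C_N=\sigma C(d)$. For $A_N$ it holds if $\lambda>0$ and $\partial\Omega$ is (uniformly) Lipschitz. It is not an extra hypothesis: the proof in \cite{KiS} uses $(N)$ with $\tau[h]$ in place of $\|h\|_+^2$, and its constant also depends on $C_N$. For $A_N$ on a bounded domain, with $b=0$ and $\lambda=0$, the estimate in (\textit{iii}) fails on constants.
\end{remarks}

\begin{proof}[Proof of Theorem \ref{main}]
1. \emph{The numerical range.} Let $r\in I_c$, $z\in\mathbb C$ and $u\in\mathcal D_r(zb_n)$. In the notation of Lemma \ref{identity} put
\[
W:=\langle\Lambda(zb_n)u,u|u|^{r-2}\rangle,\quad X:=\|\varphi\|_2,\quad Y:=\|\psi\|_2,\quad Z:=\|v\|_2,\quad B:=\|b_av\|_2 .
\]
Then $Z^2=\|u\|_r^r$, $\tau[v]=\frac{r^2}4X^2$, and $B^2\leq\delta\tau[v]+\lambda\delta Z^2$ by $(F)$. For $z\in[0,1]$ the lemma gives
\[
\Real W\geq(r-1)X^2+Y^2-BX,\qquad|\Imag W|\leq|r-2|XY+BY .
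\]
Inserting $BX\leq\frac{r-1}2X^2+\frac1{2(r-1)}B^2$, we obtain
\[
r\,(\Real W+\omega_rZ^2)\geq\kappa_r\tau[v],\qquad\kappa_r:=\frac2{r'}-\frac{\delta r'}2 . \tag{$\star$}
\]
Here $\kappa_r$ is strictly increasing in $r$ and $\kappa_{r_\delta}=0$. By the Lumer--Phillips theorem (Appendix \ref{semigroup_sect}),
\[
\|e^{-t\Lambda_r(zb_n)}\|_{r\to r}\leq e^{\omega_rt},\qquad r\in I_c,\quad z\in[0,1]. \tag{$p_1$}
\]

Now let $r\in I_c^o$, so that $\gamma>0$. Inserting instead $B\leq\frac{r\sqrt\delta}2X+\sqrt{\lambda\delta}\,Z$, we obtain
\[
\Real W\geq\gamma X^2+Y^2-\sqrt{\lambda\delta}\,XZ,\qquad|\Imag W|\leq MXY+\sqrt{\lambda\delta}\,YZ. \tag{$\star\star$}
\]
A positive definite quadratic form in $(X,Y)$, less a multiple of $(X+Y)Z$, is bounded below by $-\omega Z^2$ for some $\omega\geq0$. We use this twice; in both cases $\omega$ does not depend on $n$.

First, the form $(\gamma X^2+Y^2)\tan\theta-MXY$ is positive definite for $\theta$ as in (\textit{ii}). So $|\Imag W|\leq(\Real W+\omega Z^2)\tan\theta$. By Appendix \ref{semigroup_sect}, $e^{-t\Lambda_r(b_n)}$ is holomorphic and
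\[
\|e^{-t\Lambda_r(b_n)}\|_{r\to r}\leq e^{\omega\Real t},\qquad|\arg t|<\tfrac\pi2-\theta. \tag{$p_2$}
\]

Second, let $z$ belong to $U:=\{z\in\mathbb C\mid{\rm dist}(z,[0,1])<\eta\}$. Then the lower bound on $\Real W$ in $(\star\star)$ decreases by at most $\eta B(X+Y)$. Fix $\eta>0$ so small that $\gamma X^2+Y^2-\eta\frac{r\sqrt\delta}2X(X+Y)$ is positive definite. Then $\Real W\geq-\omega Z^2$, and
\[
\|e^{-t\Lambda_r(zb_n)}\|_{r\to r}\leq e^{\omega t},\qquad z\in U,\quad t\geq0. \tag{$p_3$}
\]

2. \emph{Small coupling.} Let $0\leq z\leq\frac14$, so that $z\sqrt\delta\leq\frac12$. By $(F)$, $|z\langle b\cdot\nabla g,g\rangle|\leq\frac12\|g\|_+^2$, and the same holds for $b_n$. So $\tau_{zb}$ is closed and sectorial; let $\Lambda(zb)$ be its operator. Take $\mu=\lambda+1$, $f\in L^2$, and put $u:=(\mu+\Lambda(zb))^{-1}f$, $g:=(\mu+\Lambda(zb_n))^{-1}f-u$. Subtracting the two equations, we have
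\[
\|g\|_2^2+\tfrac12\|g\|_+^2\leq\mu\|g\|_2^2+\Real\tau_{zb_n}[g,g]=z\,\Real\langle(b-b_n)\cdot\nabla u,g\rangle\leq\tfrac12\|\mathbf 1_{\{b_a>n\}}\nabla_au\|_2\,\|g\|_+ .
\]
Hence $\|g\|_2\leq\|\mathbf 1_{\{b_a>n\}}\nabla_au\|_2\to0$. Since $\|e^{-t\Lambda(zb_n)}\|_{2\to2}\leq e^{\lambda t/2}$, the Trotter--Kato theorem (Appendix \ref{semigroup_sect}) shows that $e^{-t\Lambda(zb_n)}f$ converges in $C([0,T],L^2)$ for every $T$.

If $f\in L^1\cap L^\infty$, this sequence is also bounded in $L^{r_\delta}$, by $(p_1)$, and in $L^\infty$. By H\"older's inequality it is a Cauchy sequence in $C([0,T],L^r)$ for every $r\in I_c^o$.

\smallskip

3. \emph{Continuation to $z=1$.} Fix $r\in I_c^o$ and $f\in L^1\cap L^\infty$. Take any sequences $n_k,m_k\to\infty$, $t_k\in[0,T]$ and $h_k\in L^2\cap L^{r'}$ with $\|h_k\|_{r'}\leq1$. The functions
\[
F_k(z):=\big\langle e^{-t_k\Lambda(zb_{n_k})}f-e^{-t_k\Lambda(zb_{m_k})}f,\;h_k\big\rangle
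\]
are entire (Appendix \ref{forms_sect}). By $(p_3)$, $|F_k|\leq2e^{\omega T}\|f\|_r$ on $U$. By step 2, $F_k\to0$ on $[0,\frac14]$. Vitali's theorem (Appendix \ref{vitali_sect}) gives $F_k(1)\to0$. Since the sequences were arbitrary,
\[
\lim_{n,m\to\infty}\ \sup_{0\leq t\leq T}\|e^{-t\Lambda(b_n)}f-e^{-t\Lambda(b_m)}f\|_r=0 .
\]
By $(p_1)$ this extends to all $f\in L^r$, which proves $(\ast)$. The limits are consistent $C_0$ semigroups, and they inherit $(p_1)$ and the Markov property. By $(p_2)$ and Vitali's theorem, now in the variable $t$, they also inherit holomorphy and $(p_2)$. As $\theta$ may be slightly decreased, this proves (\textit{ii}).

\smallskip

4. \emph{The endpoint.} Let $r\in I_c^o$ and $f\in L^{r_\delta}\cap L^r$. By $(p_1)$ and Fatou's lemma, $\|e^{-t\Lambda_r(b)}f\|_{r_\delta}\leq e^{\omega_{r_\delta}t}\|f\|_{r_\delta}$, so the semigroup extends to $L^{r_\delta}$. As $t\downarrow0$, $e^{-t\Lambda_r(b)}f\to f$ in $L^r$, hence weakly in $L^{r_\delta}$, and the upper limit of the norms is at most $\|f\|_{r_\delta}$. Since $L^{r_\delta}$ is uniformly convex, the convergence is strong. This completes (\textit{i}).

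\smallskip

5. \emph{Proof of {\rm(\textit{iii})}.} By $(\ast)$ and Fatou's lemma it suffices to treat $T^t:=e^{-t\Lambda(b_n)}$ on $L^1\cap L^\infty$. Let $r\in I_c$, $\|f\|_r=1$, and put
\[
u:=e^{-\omega_rt}T^tf,\qquad v:=|u|^r,\qquad y:=\|u\|_{2r}^{2r}=\|v\|_2^2 .
\]
By $(p_1)$, $\|v\|_1\leq1$. For $t>0$ we have $u\in\mathcal D_{2r}(b_n)$, since $T^t$ is holomorphic in $L^2$ and in $L^{2r}$. Note that $2r(\omega_r-\omega_{2r})=\frac{\lambda\delta r^2}{(r-1)(2r-1)}\geq\frac{\lambda\delta}2$, and let $\kappa:=\kappa_{2r_\delta}\wedge\frac\delta2>0$. By $(\star)$ with exponent $2r$, and by $(N)$,
\[
-y'\geq\kappa_{2r}\tau[v]+2r(\omega_r-\omega_{2r})y\geq\kappa\|v\|_+^2\geq\kappa C_N\,y^{1+\frac2d}.
\]
Integration gives $y\leq(C_0/t)^{d/2}$ with $C_0:=\frac d{2\kappa C_N}$, that is,
\[
\|T^t\|_{r\to2r}\leq e^{\omega_rt}(C_0/t)^{\frac d{4r}},\qquad r\in I_c .
\]
Apply this with exponents $2^kr$ and times $2^{-k-1}t$, $0\leq k<K$, and use $(p_1)$ for the remaining time $2^{-K}t$. Since $\omega_r$ is non-increasing in $r$, letting $K\to\infty$ gives
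\[
\|T^t\|_{r\to\infty}\leq e^{\omega_rt}\prod_{k\geq0}\big(2^{k+1}C_0/t\big)^{\frac d{4r}2^{-k}}=e^{\omega_rt}(4C_0/t)^{\frac d{2r}}.
\]
H\"older's inequality and $(p_1)$ now yield (\textit{iii}) with $C=(1\vee4C_0)^{d/2}$.
\end{proof}

\begin{remark*}
The limit $(\ast)$ is the same for any real $b_n\to b$ a.e.\ such that each $(b_n)_a$ is bounded and satisfies $(F)$ with the same $\delta,\lambda$. In step 1 take $B=\|(b_n)_av\|_2$. In step 2 put $E_n:=\{(b-b_n)_a>\varepsilon\}$ and use
\[
|\langle(b-b_n)\cdot\nabla u,g\rangle|\leq2\sqrt\delta\,\|\mathbf 1_{E_n}\nabla_au\|_2\|g\|_++\varepsilon\|\nabla_au\|_2\|g\|_2,
\]
letting $n\to\infty$ and then $\varepsilon\downarrow0$. Interlacing two such sequences shows that their limits coincide.
\end{remark*}

\section{Uniformly elliptic $a$. The interval $I_m$}
\label{Im_sect}

This section is not needed for Theorem \ref{main}. It shows that step 1, with a weight, also gives \cite[Theorem 3.3]{KiS}. Weighted estimates were used for this purpose by Liskevich, Sobol and Vogt \cite{LSV}. Set
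\[
j:=\frac d{d-2},\qquad I_m:=\Big]\frac2{2-\sqrt\delta/j},\infty\Big[ .
\]
As in \cite{KiS}, we need the Sobolev embedding $D(\tau)\subset L^{2j}$. It always holds for $A_D$ and $A_{iD}$, and it holds for $A_N$ if $\partial\Omega$ is (uniformly) Lipschitz.

\begin{theorem}
In Theorem \ref{main} let $a$ be bounded and $D(\tau)\subset L^{2j}$. Then for every $p\in I_m$ the semigroup extends to a quasi bounded holomorphic Markov $C_0$ semigroup on $L^p$, and there are constants $c_1,c_2$ such that
\[
\|e^{-t\Lambda_p(b)}\|_{p\to q}\leq c_1e^{c_2t}\,t^{-\frac d2(\frac1p-\frac1q)},\qquad p<q\leq\infty,\quad t>0 .
\]
\end{theorem}

\begin{proof}
We may assume that $\lambda\geq1$. Then $\|h\|_{2j}\leq C\|h\|_+$, which implies $(N)$. Choose $r\in I_c^o$ so close to $r_\delta$ that the exponent $s$ defined by $s'=jr'$ is less than $p$. Note that $\frac1s-\frac1r=\frac2{dr'}$. The constants below do not depend on $n$, $k$, $\rho$, $\zeta$.

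1. Let $k\geq\sqrt\lambda$, and let $\rho$ be either $1$ or $e^{-k|x-y|}$, $y\in\mathbb R^d$. Since $a$ is bounded, $|\nabla_a\rho|\leq Ck\rho$, and multiplication by positive powers of $\rho$ preserves $D(\tau)$. Let $u\in\mathcal D_r(b_n)$. Testing with $\rho^rw$ instead of $w$ in $(\circ)$ and letting $\varepsilon\downarrow0$, we get
\[
W:=\langle\Lambda(b_n)u,\rho^ru|u|^{r-2}\rangle=\langle\rho^rQ\rangle+\langle v\,\nabla_a\rho^r\cdot(\varphi+i\psi)\rangle .
\]
Define $X,Y,Z,B$ as before, but with the factor $\rho^{r/2}$ inside each norm. The last term is at most $Ck(X+Y)Z$ in modulus, and $\delta^{-1/2}B\leq\|\rho^{r/2}v\|_+\leq\frac r2X+CkZ$. So, as in $(\star\star)$,
\[
X^2+Y^2\leq C\,\Real W+Ck^2Z^2,\qquad|W|\leq C(X^2+Y^2+k^2Z^2),
\]
with various constants $C$. Let $\Real\zeta\geq0$ and $H:=|\zeta Z^2+W|$. Then $\Real W\leq H$ and $|\zeta|Z^2\leq H+|W|$, so
\[
|\zeta|Z^2+\|\rho^{r/2}v\|_+^2\leq C_1(H+k^2Z^2).
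\]
Take $k^2=|\zeta|/(2C_1)$, which is allowed for large $|\zeta|$. By the Sobolev inequality,
\[
|\zeta|\,\|\rho u\|_r^r+\|\rho u\|_{rj}^r\leq C\,\big|\langle(\zeta+\Lambda_r(b_n))u,\rho^ru|u|^{r-2}\rangle\big|. \tag{$\bullet$}
\]
By Fatou's lemma $(\bullet)$ extends from the core to $D(\Lambda_r(b_n))$.

2. Let $\Real\zeta\geq\omega$, where $\omega>\omega_r$ is large, and let $f\in L^s\cap L^r$, $u=(\zeta+\Lambda_r(b_n))^{-1}f$. Since $(r-1)s'=rj$, the right-hand side of $(\bullet)$ is at most $C\|\rho f\|_s\|\rho u\|_{rj}^{r-1}$. Hence $\|\rho u\|_{rj}\leq C\|\rho f\|_s$, and then
\[
\|\rho u\|_r\leq C|\zeta|^{-\frac1r}\|\rho f\|_s .
\]
For $\rho=e^{-k|x-y|}$ we have $\|\rho\|_{dr'/2}\leq C|\zeta|^{-1/r'}$, so H\"older's inequality gives $\|\rho^2u\|_s\leq C|\zeta|^{-1}\|\rho f\|_s$. Raising this to the power $s$ and integrating over $y\in\mathbb R^d$ removes the weights. Using also $\rho=1$, and letting $n\to\infty$, we obtain for $R_\zeta:=(\zeta+\Lambda_r(b))^{-1}$
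\[
\|R_\zeta\|_{s\to s}+\|R_\zeta\|_{r\to r}\leq C|\zeta|^{-1},\qquad\|R_\zeta\|_{s\to r}\leq C|\zeta|^{-\frac1r},\qquad\Real\zeta\geq\omega .
\]

3. By the Neumann series these bounds persist in a sector $|\arg(\zeta-\omega)|\leq\frac\pi2+2\epsilon$, $\epsilon>0$. The contour integral $T^t:=e^{-t\Lambda_r(b)}=\frac1{2\pi i}\int e^{\zeta t}R_\zeta\,d\zeta$ then gives
\[
\|T^t\|_{s\to s}\leq Ce^{\omega\Real t}\quad(|\arg t|\leq\epsilon),\qquad\|T^t\|_{s\to r}\leq Ce^{\omega t}t^{-\frac d2(\frac1s-\frac1r)}\quad(t>0).
\]
Interpolate the first bound with Theorem \ref{main}(\textit{ii}), taken at an exponent larger than $p$. This shows that $T^t$ is a quasi bounded holomorphic $C_0$ semigroup on $L^p$. The second bound and Theorem \ref{main}(\textit{iii}) give $\|T^t\|_{s\to\infty}\leq Ce^{\omega t}t^{-d/(2s)}$. Interpolation with the $L^\infty$ contraction yields the $(L^p,L^\infty)$ estimate, and H\"older's inequality yields the rest.
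\end{proof}

\appendix

\section{Kato's theorems on sectorial forms}
\label{forms_sect}

\begin{theorem}[{\cite[Theorems VI.1.33, VI.2.1, VII.4.2, IX.1.24, IX.2.6]{Ka}; see also \cite{VV1}}]
Let $\tau\geq0$ be a closed, densely defined form in a Hilbert space, and let $\beta$ be a sesquilinear form on $D(\tau)$ with $|\beta[u,u]|\leq\varepsilon\tau[u]+C_\varepsilon\|u\|^2$ for some $\varepsilon<1$. Then $\tau+\beta$ is closed and sectorial, and its operator is minus the generator of a holomorphic $C_0$ semigroup. If $\varepsilon$ can be taken arbitrarily small and $G_z$ is the operator of $\tau+z\beta$, then $z\mapsto e^{-tG_z}$ is entire for each $t\geq0$.
\end{theorem}

The last assertion is used only for $\beta[u,w]=\langle b_n\cdot\nabla u,w\rangle$ with $n$ fixed.

\section{The theorems of Lumer--Phillips and Trotter--Kato}
\label{semigroup_sect}

\begin{theorem}[{\cite[Ch.\,I, sect.\,3 and 5]{G}}]
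Let $-G$ generate a $C_0$ semigroup on $L^r$, $1<r<\infty$, and let $\omega\in\mathbb R$, $0<\theta\leq\frac\pi2$. Suppose that $\langle(\omega+G)u,u|u|^{r-2}\rangle$ lies in the closed sector $|\arg\zeta|\leq\theta$ for all $u$ in a core of $G$. Then $\|e^{-tG}\|_{r\to r}\leq e^{\omega t}$, $t\geq0$. If $\theta<\frac\pi2$, the semigroup is holomorphic in $|\arg t|<\frac\pi2-\theta$, and $\|e^{-tG}\|_{r\to r}\leq e^{\omega\Real t}$ there.
\end{theorem}

\begin{theorem}[{\cite[Theorem IX.2.16]{Ka}}]
Let $e^{-tG_n}$, $e^{-tG}$ be $C_0$ semigroups on a Banach space, with norms at most $e^{\omega t}$. If $(\mu+G_n)^{-1}\to(\mu+G)^{-1}$ strongly for some $\mu>\omega$, then $e^{-tG_n}\to e^{-tG}$ strongly, uniformly on bounded intervals of $t\geq0$.
\end{theorem}

\section{Vitali's Convergence Theorem}
\label{vitali_sect}

\begin{theorem}[{\cite[Theorem A.5]{ABHN}}]
Let $F_k$ be a locally bounded sequence of holomorphic functions on a connected open set $U\subset\mathbb C$, with values in a Banach space. Suppose that $F_k$ converges pointwise on a set with an accumulation point in $U$. Then $F_k$ converges locally uniformly on $U$ to a holomorphic function. In particular, if the limit vanishes on that set, it vanishes on $U$.
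\end{theorem}

\end{document}
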